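# Quantum Kernel Matrices from Nearly Linearly Many State Preparations: One-Class SVMs using Recycled Swap Tests

Claude

*Autonomous unpublished manuscript*

**Abstract.** A one-class Support Vector Machine with a quantum kernel needs the overlaps of all pairs of $n$ encoded data points. Inversion and swap tests run the feature map quadratically often. Randomized measurements run it linearly often, but at a cost exponential in the number of qubits. We give a polynomial-time algorithm that estimates every entry of the kernel matrix to error $\varepsilon$ from $\tilde O(n/\varepsilon^2)$ state preparations in total, whatever the number of qubits. The entries may be requested adaptively. For $n\ge\varepsilon^{-2}$, this count is optimal up to logarithms, even with coherent access to the feature map. The algorithm reuses each prepared state in many gentle swap tests, and cancels their back-action with conjugated circuits and signed weights. The results are theoretical, and we report no experiments.

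## 1 INTRODUCTION

Quantum kernels have been proposed for detecting anomalies such as credit card fraud (Kyriienko and Magnusson, 2022). Their main cost is the kernel matrix, since each of its $n^2$ entries is estimated from newly prepared states.

Kölle et al. (2023) studied two remedies that are linear in $n$. *Variable subsampling* evaluates only small blocks of the matrix, and so trains a different model. *Randomized measurements* recover the whole matrix, but become exponentially expensive as qubits are added. This leaves two questions:

1. Can the whole matrix be obtained in polynomial time from a nearly linear number of state preparations that does not grow with the number of qubits?
2. How many preparations are necessary?

We answer both. Below, $\bar\rho$ is the entrywise complex conjugate of $\rho$, which is prepared by conjugating each gate of the feature map. The symbol $\tilde O$ hides polynomials in $\log(n/\varepsilon\delta)$.

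**Theorem 1.** *Let $n\ge2$ and $\varepsilon,\delta\in(0,\frac12]$. Let $\rho_1,\dots,\rho_n$ be $d$-qubit states, and put $K_{ij}=\operatorname{Tr}(\rho_i\rho_j)$. There is an algorithm that answers $q\le\binom n2$ adaptively chosen requests for entries $K_{ij}$, $i\ne j$. With probability at least $1-\delta$, all answers are within $\varepsilon$. In total it uses*

- *$O\big(n\varepsilon^{-2}\log^{11}(n/\varepsilon\delta)\big)$ copies of the states $\rho_i$ and $\bar\rho_i$,*
- *$\tilde O\big((q+n\varepsilon^{-2})\,d\,\varepsilon^{-2}\big)$ further gates,*
- *$\tilde O(n^4\varepsilon^{-2})$ classical operations to maintain its estimate.*

*Without conjugate copies, $\tilde O(n\varepsilon^{-3})$ copies suffice in polynomial time.*

**Theorem 2.** *Let $\varepsilon\le\frac13$, $n\ge\varepsilon^{-2}$ and $2^d\ge\varepsilon^{-2}$. Estimating all entries of $K$ within $\varepsilon$, with probability $\frac23$, requires $\Omega(n/\varepsilon^2)$ calls to black-box feature circuits. This holds even if the circuits can be controlled, inverted, conjugated and called in superposition over the data.*

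The saving is in executions of the feature map. The full matrix still takes a quadratic number of gates, although their number does not depend on the depth of the feature map. The algorithm also stores $\tilde O(nd/\varepsilon^2)$ qubits, so it is intended for fault-tolerant hardware.

## 2 PRELIMINARIES

### 2.1 One-Class Support Vector Machines

For $\nu\in(0,1]$, the one-class SVM (Schölkopf et al., 1999) solves

$$\min\ \alpha^\top K\alpha\quad\text{subject to}\quad 0\le\alpha_i\le\frac1{\nu n},\quad\sum_i\alpha_i=1.\tag{1}$$

It ranks a new point $x$ by $\mathrm{Score}(x)=\sum_i\alpha_i k(x,x_i)$, where $k(\cdot,\cdot)$ is the kernel. Low scores indicate anomalies.

### 2.2 Quantum Kernel Embedding

A feature circuit $U_\Phi(x)$ encodes $x$ as $\rho(x)=U_\Phi(x)|0\rangle\langle0|U_\Phi(x)^\dagger$, and the kernel is $k(x,x')=\operatorname{Tr}(\rho(x)\rho(x'))$. This is the expectation of the swap operator $S$ in the state $\rho(x)\otimes\rho(x')$. The matrix $K$ is positive semidefinite, with diagonal 1 for pure states. For mixed states, Theorem 1 also yields the diagonal if each point is listed twice.

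The IQP-like feature map consists of Hadamard gates and $Z$ and $ZZ$ rotations. Negating all its angles prepares $\bar\rho(x)$.

### 2.3 Time Complexity for Quantum Kernels

Inversion and swap tests use $\tilde O(n^2/\varepsilon^2)$ preparations for the full matrix. Measuring the states separately cannot remove this cost efficiently. With only classical communication between the two states, a single overlap already needs $\Omega(2^{d/2}/\varepsilon)$ copies in the worst case (Anshu et al., 2022). We therefore measure states jointly and keep them for later use.

## 3 RELATED WORK

### 3.1 Quantum Anomaly Detection

Kölle et al. (2023) applied the randomized measurements of Haug et al. (2021) to the one-class SVM. Kölle et al. (2024) reduced the dependence on the qubit number by projecting the data onto fewer features, which changes the kernel. For two-class SVMs, Gentinetta et al. (2024) analyzed a stochastic solver whose cost can be independent of $n$. It trains a single model and does not recover $K$.

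### 3.2 Efficient Gram Matrix Evaluation

Matrix completion (Naveh et al., 2021) and Nyström approximation (Coelho et al., 2025) save circuit evaluations when $K$ has approximately low rank. Adaptive shot allocation (Xu et al., 2026; Miroszewski, 2026) concentrates on the entries that matter to a given learner. These methods do not give entrywise accuracy for arbitrary $K$ at nearly linear cost.

The closest results come from shadow tomography, applied to the state $\rho_1\otimes\dots\otimes\rho_n$ and its $\binom n2$ swap observables. They give the following counts.

| Method | State preparations | Polynomial time | Adaptive requests |
|---|---|---|---|
| Inversion or swap tests | $\tilde O(n^2/\varepsilon^2)$ | yes | yes |
| Randomized measurements | $n\,2^{\Omega(d)}$ | no | yes |
| Sinha (2025), applied directly | $\tilde O(n^2/\varepsilon^2)$ | yes | not claimed |
| Chen et al. (2026), Theorem 1.2 | $\tilde O(n^{3/2}\sqrt d/\varepsilon^3)$ | stores a $2^{nd}$-dimensional hypothesis | yes |
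| Jeronimo et al. (2026) | $\tilde O(n/\varepsilon^2)$ | not claimed | not claimed |
| **Theorem 1** | $\tilde O(n/\varepsilon^2)$ | yes | yes |

Thus the count $\tilde O(n/\varepsilon^2)$ follows information-theoretically, with fewer logarithms, from Jeronimo et al. (2026); see also Grewal et al. (2026). Reaching their sample bound efficiently for general observables is listed as open in *The One and the Many* (2026). What is new here is an efficient online algorithm with this count for kernel matrices, together with the matching lower bound.

Several ingredients are borrowed:

- Pairing gentle threshold tests with an online learner goes back to Aaronson and Rothblum (2019) and Bădescu and O'Donnell (2021). Chen et al. (2026) use logistic tests like ours.
- Our learner is the matrix exponentiated gradient method (Tsuda et al., 2005). Nearly linear mistake bounds for matrix entries are due to Hazan et al. (2012).
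- Charging near-threshold tests to positive outcomes is an idea from differential privacy (Kaplan et al., 2021; Cohen and Lyu, 2023).
- Sinha (2025) observed that small commutators reduce back-action. Conjugate copies appear in King et al. (2024), and back-action evasion in Tsang and Caves (2012). Our weights are a form of Richardson extrapolation.

The main new step is to make the *means* of nested commutators vanish, and to prove that this protects the states through an adaptive sequence of tests.

## 4 APPROACH

The algorithm maintains a classical guess for the kernel matrix, and uses the stored states only to check it. A check whose outcome is almost certain barely disturbs them. Only $\tilde O(n/\varepsilon^2)$ checks are uncertain, and we arrange that $\tilde O(\varepsilon^{-2})$ copies of a state survive $\tilde O(\varepsilon^{-2})$ such checks.

Put $L=\lceil C_1\log(n/\varepsilon\delta)\rceil$ for a sufficiently large constant $C_1$. The letter $C$ denotes absolute constants that do not depend on $C_1$.

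### 4.1 Real States and Signed Weights

Let $|y_\pm\rangle=(|0\rangle\pm\mathrm i|1\rangle)/\sqrt2$, and define

$$\sigma_i=\tfrac12|y_+\rangle\langle y_+|\otimes\rho_i+\tfrac12|y_-\rangle\langle y_-|\otimes\bar\rho_i .$$

Preparing $\sigma_i$ takes a coin flip and one copy of $\rho_i$ or $\bar\rho_i$. The matrix $\sigma_i$ is real symmetric, and $\operatorname{Tr}(\sigma_i\sigma_j)=K_{ij}/2$.

**Lemma 3.** *There is a random variable $\zeta\in\{\pm\frac1L,\pm\frac2L,\dots,\pm1\}$ with $\beta:=\mathbb E\zeta\ge1/(2L^2)$ and $\mathbb E\zeta^{p+1}=0$ for all even $p$ with $2\le p\le2L-2$.*

*Proof.* For $1\le l\le L$, let

$$c_l=\prod_{\substack{1\le j\le L\\ j\ne l}}\frac{j^2}{j^2-l^2}=\frac{2(-1)^{l-1}(L!)^2}{(L-l)!\,(L+l)!},$$

so that $|c_l|\le2$. By Lagrange interpolation at the nodes $(l/L)^2$, the sum $\sum_lc_l(l/L)^p$ is 1 for $p=0$ and 0 for the stated even $p$.

Put $Z=\sum_l|c_l|L/l\le2L^2$, and let $\zeta=\operatorname{sgn}(c_l)\,l/L$ with probability $|c_l|L/(lZ)$. For even $p$ we get $\mathbb E\zeta^{p+1}=Z^{-1}\sum_lc_l(l/L)^p$. ∎

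The memory has $k$ *slots*. Slot $a$ receives an independent weight $\zeta_a$, drawn once. A *block* of point $i$ consists of $k$ copies of $\sigma_i$, one in each slot. For a pair $e$ of blocks, define

$$T_e=\frac1k\sum_{a=1}^k\zeta_aS_e^{(a)},$$

where $S_e^{(a)}$ swaps their two copies in slot $a$. On fresh blocks of points $i$ and $j$, the mean of $T_e$ is $K^*_{ij}$, where $K^*=\beta K/2$.

### 4.2 Recycled Swap Tests

We use the parameters

$$r=\frac{\beta\varepsilon}{4L+2},\qquad\Lambda=2L^2,\qquad\theta=\frac\Lambda r,\qquad M=\Big\lceil\frac{2n(1+\ln n)}{r^2}\Big\rceil,$$

$$h=\lceil M/n\rceil,\qquad m=4h+5L,\qquad k=\big\lceil C_2\theta\Lambda\sqrt{Lm}\,\big\rceil,$$

where $C_2$ is a large absolute constant. Then $1/r\le12L^3/\varepsilon$, and

$$8\theta^2\le k=O(L^5/r^2)=O(L^{11}/\varepsilon^2).\tag{2}$$

Let $f(y)=(1+e^{-y})^{-1/2}$, so that $f(y)^2+f(-y)^2=1$. A *test* of a guess $H_{ij}$ with sign $s\in\{\pm1\}$ has two steps.

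1. Draw a level $\ell\in\{1,\dots,L\}$ with probability $2^{\ell-1}/(2^L-1)$, and put $t=2r\ell$.
2. On the current blocks $e$ of $i$ and $j$, perform the measurement with Kraus operators

$$A_\pm=f\big(\pm\theta\,(s(T_e-H_{ij})-t)\big).\tag{3}$$

Outcome $+$ is called a *hit*.

To implement (3), record the eigenvalue of each $S_e^{(a)}$ by a swap-test circuit without measuring it. Add up the weighted eigenvalues, and rotate a flag qubit to the amplitudes in (3). Then uncompute everything except the flag, and measure the flag. This takes $\tilde O(kd)$ gates.

### 4.3 Learning the Kernel Matrix

The guess for $K^*$ is $H=e^J$, where the $n\times n$ matrix $J$ starts at 0. Put $\eta=r/2$. A request $(i,j)$ is handled as follows.

1. Prepare a block for each of $i$ and $j$ that currently has none.
2. Test $H_{ij}$ with $s=+1$ and, if there is no hit, with $s=-1$. If neither test hits, answer $2H_{ij}/\beta$.
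3. After a hit with sign $s$, add $\eta sP-\eta^2P^2$ to $J$, where $P=e_ie_j^\top+e_je_i^\top$. Charge the hit to both blocks, discard any block that has been charged $h$ hits, and return to step 1.

The algorithm aborts at the $(M+1)$-th hit.

At most $2M/h\le2n$ blocks are discarded, so at most $3nk$ copies are prepared. Each point uses at most $n+1$ blocks. The number of tests is at most $2(q+M+1)\le Q:=n^2+2M$, and each hit costs one matrix exponential. This gives the resource bounds of Theorem 1.

We ignore rounding. Computing $H$ to within $r/10$ and each test circuit to within a small multiple of $\delta/Q$ changes only constants.

Since $Q$ and $1/r$ are polynomial in $n$, $1/\varepsilon$ and $L$, we can choose $C_1$ so that, for any fixed $C$,

$$2^Lr\ge1,\qquad 2^L\ge CQn^4/\delta.\tag{4}$$

## 5 ANALYTICAL SETUP

### 5.1 Collective Observables

For the analysis, all $n(n+1)$ possible blocks are prepared at the start and are never discarded. They form at most $2n^4$ pairs. We regard the weight $\zeta$ as a diagonal operator on a classical register in each slot.

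The slots are then independent and have the same initial state. We write $\omega(A)$ for the expectation of a one-slot operator $A$ in that state. All states are purified.

Put $X(A)=\frac1k\sum_aA^{(a)}$. Then $\|X(A)\|\le\|A\|$, and

$$[X(A),X(B)]=\tfrac1kX([A,B]),\qquad e^{\lambda X(W)}X(A)e^{-\lambda X(W)}=X\big(e^{\lambda W/k}Ae^{-\lambda W/k}\big).$$

We have $T_e=X(O_e)$ with $O_e=\zeta S_e$. Define

$$\mathcal W_0=\{\pm O_e\},\qquad\mathcal W_{p+1}=\{\tfrac{\mathrm i}2[O_e,W]:W\in\mathcal W_p\},$$

where $e$ ranges over all pairs of blocks. Each $\mathcal W_p$ is closed under negation. Its elements are Hermitian contractions that act on $\zeta$ and on at most $p+2$ blocks.

**Lemma 4.** *If $W\in\mathcal W_p$ with $1\le p\le L$, then $\omega(W)=0$.*

*Proof.* The operator $W$ is a scalar multiple of $\zeta^{p+1}$ times a $p$-fold nested commutator of swaps. For even $p$, Lemma 3 applies. For odd $p$, the nested commutator is real antisymmetric, because swaps are real symmetric. Its trace against a product of the real symmetric matrices $\sigma_i$ is therefore zero. ∎

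### 5.2 Probes

We track the tails of collective observables with smooth cutoffs. A *probe* of slope $\lambda\in(0,\theta]$ is an operator

$$G=f\big(\lambda(X(W)-c)\big)^2=E(1+E)^{-1},\qquad E=e^{\lambda(X(W)-c)},$$

where $W$ is a Hermitian contraction and $c$ is real. Since $(1-G)E=G$ and $E^{-1}G=1-G$, every operator $V$ satisfies

$$[V,G]=(1-G)\,(V-EVE^{-1})\,G.\tag{5}$$

Put $\mu=\lambda/k$. By (2), $\mu\le1/(8\theta)\le\frac12$. For a Hermitian contraction $O$, the commutator series of $\tilde O=e^{\mu W}Oe^{-\mu W}$ gives

$$\|\tilde O-O\|\le4\mu,\qquad\|\tilde O-O-\mu[W,O]\|\le4\mu^2.\tag{6}$$

**Lemma 5.** *Let $T$ be Hermitian, and let $A=f(\pm\theta'(T-c))$ with $0<\theta'\le\theta$. There is a complex measure $\pi$ on $\mathbb R^2$ such that, for all operators $F$,*

$$[A,F]=\int e^{\mathrm iuT}[T,F]e^{\mathrm ivT}\,d\pi(u,v),\qquad\int e^{(|u|+|v|)/(2\theta)}\,d|\pi|\le C\theta .$$

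*Proof.* On the strip $|\operatorname{Im}y|\le1$, the derivative $f'$ is analytic and satisfies $|f'(y)|\le Ce^{-|\operatorname{Re}y|/2}$. Shifting the contour in its Fourier transform gives $f'(y)=\int g(\tau)e^{\mathrm i\tau y}d\tau$ with $|g(\tau)|\le Ce^{-|\tau|}$. Hence

$$f(y)=f(0)+\int g(\tau)\frac{e^{\mathrm i\tau y}-1}{\mathrm i\tau}\,d\tau .$$

Substitute $y=\pm\theta'(T-c)$, and apply Duhamel's formula

$$[e^{\mathrm izT},F]=\mathrm iz\int_0^1e^{\mathrm i\gamma zT}[T,F]e^{\mathrm i(1-\gamma)zT}d\gamma$$

with $z=\pm\theta'\tau$. This yields the representation, with $|u|+|v|=\theta'|\tau|$ and density of modulus $\theta'|g(\tau)|$. ∎

**Lemma 6.** *Let $G$ and $G'$ be probes, and let $T=X(O)$ for a Hermitian contraction $O$. For all vectors $\chi$ and all real $u$,*

$$\|Ge^{\mathrm iuT}\chi\|\le3e^{|u|/(2\theta)}\|G\chi\|,\qquad\|GG'\chi\|+\|G(1-G')\chi\|\le C\|G\chi\| .$$

*Proof.* By (5),

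$$\|GV\chi\|\le\big(\|V\|+\|V-EVE^{-1}\|\big)\|G\chi\| .$$

By (6), the operator $Ee^{\mathrm iuT}E^{-1}=e^{\mathrm iuX(\tilde O)}$ has norm at most $e^{4\mu|u|}\le e^{|u|/(2\theta)}$. This proves the first claim.

For $A=f(\pm\theta'(T-c))$ with $\theta'\le\theta$, Lemma 5 gives

$$A-EAE^{-1}=[A,E]E^{-1}=\int e^{\mathrm iuT}\,(T-ETE^{-1})\,Ee^{\mathrm ivT}E^{-1}\,d\pi .$$

Its norm is at most $4\mu\cdot C\theta\le C$, so $\|GA\chi\|\le C\|G\chi\|$. Both $G'$ and $1-G'$ are squares of operators of this form, which proves the second claim. ∎

## 6 RESULTS

### 6.1 Back-Action of One Test

The next lemma bounds the disturbance of a probe by the size of two commutators *on the current state*, instead of by their operator norms.

**Lemma 7.** *Let $G$ be a probe of slope $\lambda$ built from $W$, and let $O$ be a Hermitian contraction. Put $T=X(O)$, $B_1=\frac{\mathrm i}2[O,W]$ and $B_2=\frac{\mathrm i}2[O,B_1]$. Suppose that $\Gamma\ge1$ and a set $\mathcal G$ of at most four probes satisfy*

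$$\lambda\|X(B_j)\chi\|\le\Gamma\|\chi\|+2\lambda\sum_{G'\in\mathcal G}\|G'\chi\|\qquad(j=1,2)\tag{7}$$

*for all $\chi$. Then the operators $A_\pm=f(\pm\theta(T-c))$ satisfy*

$$\sum_\pm\|GA_\pm\psi\|^2\le\Big(1+\frac{C\theta^2\Gamma^2}{k^2}\Big)\|G\psi\|^2+C\sum_{G'\in\mathcal G}\|G'\psi\|^2 .$$

*Proof.* Define

$$\|\chi\|_*=\Gamma\|G\chi\|+\lambda\sum_{G'\in\mathcal G}\|G'\chi\| .$$

By Lemma 6, multiplying $\chi$ by $G$ or $1-G$ increases $\|\chi\|_*$ by at most a factor $C$. Multiplying it by $e^{\mathrm iuT}$ increases $\|\chi\|_*$ by at most a factor $3e^{|u|/(2\theta)}$.

*Step 1: commutators with $G$.* Put $R=T-ETE^{-1}=X(O-\tilde O)$. By (6), there is an operator $\Delta$ with $\|\Delta\|\le4\mu^2$ such that

$$R=-2\mathrm i\mu X(B_1)+X(\Delta),\qquad[T,R]=-\frac{4\mu}kX(B_2)+\frac1kX([O,\Delta]).$$

Applying (7) to $G\chi$ and using Lemma 6 gives $\lambda\|X(B_j)G\chi\|\le C\|\chi\|_*$. Since $\mu^2\le1/k$, it follows that

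$$\|RG\chi\|+\|R^\dagger G\chi\|\le\frac Ck\|\chi\|_*,\qquad\|[T,R]G\chi\|\le\frac C{k^2}\|\chi\|_* .\tag{8}$$

Let $G_1=[T,G]$, which is anti-Hermitian, and $G_2=[T,G_1]$, which is Hermitian. By (5), $G_1=(1-G)RG$. Hence $\|G_1\chi\|\le C\|\chi\|_*/k$, and

$$G_2=-G_1RG+(1-G)[T,R]G+(1-G)RG_1 .$$

*Step 2: the double commutator with $G^2$.* The last identity and (8) give

$$\begin{aligned}|\langle\chi|GG_2|\chi'\rangle|&\le\|G_1G\chi\|\,\|RG\chi'\|+\|G\chi\|\,\|[T,R]G\chi'\|+\|R^\dagger G(1-G)\chi\|\,\|G_1\chi'\|\\&\le Ck^{-2}\|\chi\|_*\|\chi'\|_* .\end{aligned}$$

The same bound holds for the adjoint $G_2G$, and by Cauchy–Schwarz for $G_1^2$. Since $[T,[T,G^2]]=G_2G+2G_1^2+GG_2$, we obtain

$$\big|\langle\chi|[T,[T,G^2]]|\chi'\rangle\big|\le Ck^{-2}\|\chi\|_*\|\chi'\|_* .\tag{9}$$

*Step 3: the measurement.* Because $A_+^2+A_-^2=1$,

$$\sum_\pm A_\pm G^2A_\pm-G^2=-\frac12\sum_\pm[A_\pm,[A_\pm,G^2]] .$$

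Applying Lemma 5 twice, with the measure $\pi$ belonging to $A_\pm$, gives

$$[A_\pm,[A_\pm,G^2]]=\iint e^{\mathrm i(u+u')T}\,[T,[T,G^2]]\,e^{\mathrm i(v+v')T}\,d\pi(u,v)\,d\pi(u',v').$$

By (9) and the bound on $\pi$, its expectation in $\psi$ has modulus at most $C\theta^2k^{-2}\|\psi\|_*^2$. Finally,

$$\|\psi\|_*^2\le5\Big(\Gamma^2\|G\psi\|^2+\lambda^2\sum_{G'}\|G'\psi\|^2\Big),$$

and $\theta\lambda\le k$. ∎

### 6.2 Back-Action of Many Tests

Put $r_p=2^pr$. For $W\in\mathcal W_p$ with $p<L$, define the probe

$$G_W=f\Big(\frac\Lambda{r_p}\big(X(W)-\omega(W)-r_p\big)\Big)^2,$$

where the depth $p$ is regarded as part of the label $W$. It detects whether $X(W)$ exceeds its initial mean by $r_p$. The tolerance doubles with each commutator, and by (4) it becomes vacuous at depth $L$.

**Proposition 8.** *Consider a process with at most $Q$ steps. In each step, a randomized classical rule, depending on the history, either leaves the slots alone or applies a measurement of the form (3). Suppose that every block takes part in at most $m$ measurements. Then the normalized conditional state $\psi_\tau$ after $\tau$ steps satisfies*

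$$\mathbb E\|G_O\psi_\tau\|^2\le e^{-L^2}\qquad\text{for all }O\in\mathcal W_0\text{ and all }\tau .$$

*Proof.* For $p<L$, let $u_p$ be the maximum of $\mathbb E\|G_W\psi_\tau\|^2$ over $W\in\mathcal W_p$ and $\tau$. Put $u_p=0$ for $p\ge L$. Fix $p<L$ and $W\in\mathcal W_p$, and write $\lambda=\Lambda/r_p$.

*Initial value.* We have $G_W\preceq E$. Hoeffding's lemma and (2) give

$$\|G_W\psi_0\|^2\le e^{-2\Lambda+2\lambda^2/k}\le e^{-\Lambda}.$$

*One step.* Apply Lemma 7 with $O=sO_e$, so that $B_j\in\mathcal W_{p+j}$. If $p+j\ge L$, then $\|X(B_j)\|\le1\le r_{p+j}$.

Otherwise $\omega(B_j)=0$ by Lemma 4. On the spectral subspace where $|X(B_j)|>r_{p+j}$, one of $G_{B_j}$ and $G_{-B_j}$ is then at least $\frac12$. Hence

$$\|X(B_j)\chi\|\le r_{p+j}\|\chi\|+2\|G_{B_j}\chi\|+2\|G_{-B_j}\chi\| .$$

Since $\lambda r_{p+j}\le4\Lambda$, condition (7) holds with $\Gamma=4\Lambda$. The growth factor in Lemma 7 is therefore $1+\kappa$ with $\kappa=C\theta^2\Lambda^2/k^2$. We choose $C_2$ so that $\kappa(L+1)m\le1$.

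*Accumulation.* The operator $W$ acts on at most $L+1$ blocks. A measurement on other blocks commutes with $G_W$, and leaves $\|G_W\psi\|^2$ unchanged on average.

Let $N_\tau\le(L+1)m$ count the measurements up to step $\tau$ that involve a block of $W$, and put

$$Z_\tau=(1+\kappa)^{-N_\tau}\|G_W\psi_\tau\|^2 .$$

The probes in $\mathcal G$ depend on the adaptively chosen pair $e$. We bound their contribution by summing over all pairs, which gives

$$\mathbb EZ_{\tau+1}\le\mathbb EZ_\tau+Cn^4(u_{p+1}+u_{p+2}).$$

Since $(1+\kappa)^{N_\tau}\le3$, we conclude that

$$u_p\le3e^{-\Lambda}+CQn^4(u_{p+1}+u_{p+2}).$$

By (4) and downward induction, $u_p\le2^{L(L-p)}e^{-\Lambda}$. In particular, $u_0\le2^{L^2}e^{-2L^2}\le e^{-L^2}$. ∎

### 6.3 Accuracy of the Kernel Matrix

*Proof of Theorem 1.* For a test, put $D=s(K^*_{ij}-H_{ij})$. Call the test *critical* if $|D-t|<r$.

Define a *reference process* that follows the algorithm, with one change. A noncritical test is not performed, and is declared a hit exactly when $D>t$. For the analysis, we stop both processes just before any block would undergo its $(m+1)$-th critical test. Proposition 8 then applies to the reference process.

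*Step 1: the reference process answers correctly and never aborts.* In this process, a test without a hit implies

$$D<t+r\le(2L+1)r=\beta\varepsilon/2 .$$

An answer is given only after both signs miss, so every answer is within $\varepsilon$.

A hit implies $D>t-r\ge r$. Consider the potential

$$\Phi=\operatorname{Tr}e^J-\operatorname{Tr}(K^*J).$$

It starts at $n$. Since $K^*\succeq0$ and $\operatorname{Tr}K^*\le n$, bounding both terms through the largest eigenvalue of $J$ gives $\Phi\ge-n\ln n$.

The inequality $e^{y-y^2}\le1+y$ for $|y|\le\frac12$ implies $e^{\eta sP-\eta^2P^2}\preceq1+\eta sP$. By the Golden–Thompson inequality, a hit increases $\operatorname{Tr}e^J$ by at most $2\eta sH_{ij}$. It therefore changes $\Phi$ by at most

$$-2\eta D+\eta^2(K^*_{ii}+K^*_{jj})\le-2\eta r+2\eta^2=-r^2/2 .$$

Hence there are at most $M$ hits.

*Step 2: the reference process is rarely stopped.* The value $D$ is fixed before the level is drawn. The thresholds are spaced by $2r$, so at most one level is critical. If that level is $\ell\ge2$, then level $\ell-1$ is half as likely and gives a noncritical hit.

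Fix a block. Let $g$ count its critical tests with $\ell\ge2$, and let $g'\le h$ count its noncritical hits. By the previous paragraph, $(5/4)^g2^{-g'}$ is a supermartingale. Thus

$$\Pr[g\ge m]\le2^h(4/5)^m\le e^{-L}.$$

Level 1 is ever drawn with probability at most $Q/(2^L-1)$. By (4), the stopping probability is at most

$$n(n+1)e^{-L}+\frac Q{2^L-1}\le\frac\delta2 .$$

*Step 3: the algorithm is close to the reference process.* Consider a noncritical test applied to a state $\psi$.

- If $D\le t-r$, the wrong outcome is $+$, and $A_+^2\preceq G_{sO_e}$.
- If $D\ge t+r$, the wrong outcome is $-$, and $A_-^2\preceq G_{-sO_e}$.

So the wrong outcome has probability

$$p_{\rm err}\le\sum_{O\in\mathcal W_0}\|G_O\psi\| .$$

The Kraus operator $A$ of the right outcome satisfies $\langle\psi|A|\psi\rangle\ge\langle\psi|A^2|\psi\rangle=1-p_{\rm err}$. Performing the test therefore differs from declaring its outcome by at most $\sqrt{2p_{\rm err}}$ in trace distance.

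Now take hybrids that follow the reference process for $\tau$ tests and the algorithm afterwards. Consecutive hybrids differ in one test, which is applied to a state of the reference process. For such states, Proposition 8 gives $\mathbb Ep_{\rm err}\le4n^4e^{-L^2/2}$. The transcripts of the two processes therefore differ in total variation by at most

$$3Qn^2e^{-L^2/4}\le\delta/2 .$$

Hence, with probability at least $1-\delta$, the algorithm is neither stopped nor aborted, and all its answers are correct.

*Without conjugate copies.* Take $\sigma_i=\rho_i$, $\zeta=1$ and $K^*=K$, and put $\beta=2$ in the formulas for $r$ and for the answer. Use only the probes of depth 0.

Condition (7) now holds trivially with $\Gamma=\theta$ and $\mathcal G=\emptyset$, so $\kappa=C\theta^4/k^2$. Choosing $k=\lceil C_2\theta^2\sqrt m\,\rceil=\tilde O(\varepsilon^{-3})$ ensures $2m\kappa\le1$. The proof of Proposition 8 then gives $u_0\le3e^{-\Lambda}\le e^{-L^2}$, and Steps 1–3 are unchanged. ∎

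### 6.4 Optimality Concerning Data Size and Precision

*Proof of Theorem 2.* Let $N=\lfloor1/(9\varepsilon^2)\rfloor$. Then $N\le n/9$ and $N+1\le2^d$. The first $N$ data points have the fixed states

$$|\phi_l\rangle=(|0\rangle+|l\rangle)/\sqrt2,\qquad l=1,\dots,N .$$

Each remaining point $j$ hides signs $z_{j1},\dots,z_{jN}\in\{\pm1\}$ in the state

$$|\psi_j\rangle=\frac1{\sqrt2}\Big(|0\rangle+\frac1{\sqrt N}\sum_{l=1}^Nz_{jl}|l\rangle\Big).$$

Its circuit is a fixed real unitary followed by the phase gate $|l\rangle\mapsto z_{jl}|l\rangle$. Every call permitted in the theorem can therefore be simulated with one quantum query to the string $z$.

We have

$$|\langle\phi_l|\psi_j\rangle|^2=\tfrac14\big(1+z_{jl}/\sqrt N\big)^2 .$$

The two possible values differ by $1/\sqrt N\ge3\varepsilon$. An $\varepsilon$-accurate matrix thus reveals all $(n-N)N$ signs, and in particular their parity. Computing the parity of $B$ bits with bounded error needs at least $B/2$ quantum queries (Beals et al., 2001). Here $B=\Omega(n/\varepsilon^2)$. ∎

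### 6.5 Guarantee for the One-Class SVM

**Corollary 9.** *Suppose that every entry of $\hat K$ is within $\varepsilon$ of $K$. Choose, by semidefinite programming, a matrix $\tilde K\succeq0$ that is entrywise within $\varepsilon$ of $\hat K$. Then, simultaneously for every $\nu$ and every subsample of the data, solving (1) with $\tilde K$ gives coefficients whose score is within $2\sqrt\varepsilon$ of the exact score on every input.*

*Proof.* The matrix $K$ is feasible for the program, so $\tilde K$ exists, and it is entrywise within $2\varepsilon$ of $K$. Let $\tilde\alpha$ and $\alpha^*$ solve (1) for $\tilde K$ and $K$, and write $w(\alpha)=\sum_i\alpha_i\rho_i$. Both vectors are probability vectors, so

$$\|w(\tilde\alpha)\|_2^2\le\|w(\alpha^*)\|_2^2+4\varepsilon$$

in the Hilbert–Schmidt norm. Since $w(\alpha^*)$ is the point of least norm in a convex set that contains $w(\tilde\alpha)$,

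$$\|w(\tilde\alpha)-w(\alpha^*)\|_2^2\le\|w(\tilde\alpha)\|_2^2-\|w(\alpha^*)\|_2^2\le4\varepsilon .$$

Finally, $\mathrm{Score}(x)=\operatorname{Tr}(w(\alpha)\rho(x))$ and $\|\rho(x)\|_2\le1$. ∎

Test points can be included in the list of states in Theorem 1. Using their estimated kernel entries adds at most $\varepsilon$ to the score error. A single run with $\tilde O((n+n_{\rm test})/\varepsilon^2)$ preparations therefore serves training, the choice of $\nu$, every component of a subsampling ensemble, and testing.

## 7 CONCLUSION

For $n\ge\varepsilon^{-2}$, estimating a quantum kernel matrix takes $\tilde\Theta(n/\varepsilon^2)$ executions of the feature map, and this count is attained in polynomial time. This keeps the linear scaling in the data size offered by randomized measurements and removes their exponential dependence on the qubit number. It requires no assumption on the data or on the rank of the kernel.

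Memory can be traded against preparations. Splitting the data into groups of size $g$ and treating each pair of groups separately uses $\tilde O(gd/\varepsilon^2)$ qubits and $\tilde O(n^2/(g\varepsilon^2))$ preparations.

We have not optimized the logarithmic factors or the classical running time, and we make no claim of a speedup on present devices. It remains open whether the number of gates can be made subquadratic at the same number of preparations, and whether our method can reach $\varepsilon^{-2}$ without conjugate copies.
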